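# Real Roots of Random Multihomogeneous Systems and the Square Root of the Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** McLennan showed that the mean number of real roots of a random multihomogeneous system is at least the square root of the generic number of complex roots. The ratio of these two quantities is unbounded, even with two blocks of variables. We show that the mean is governed instead by the capacity of the system, which is given by a convex minimization problem. Theorem 1 places the mean between $2^{1-k}$ and $1$ times the square root of the capacity, where $k$ is the number of blocks, whatever the number of variables and the degrees. The upper bound is sharp, and its cases of equality are determined. Theorem 2 gives the sharp lower bound for two blocks, where the optimal dimension-free constant is $2^{-1/2}$. Theorem 3 shows that, for every $k$, the lower bound holds with the optimal constant $2^{(1-k)/2}$ once the blocks are coupled strongly enough.

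## 1. Introduction

For the orthogonally invariant Gaussian model of a homogeneous polynomial system, Kostlan [Kos93] and Shub and Smale [SS93] found that the mean number of real roots is the square root of the Bézout number. Rojas [Roj96] computed the mean for unmixed multihomogeneous systems. McLennan [McL02] treated arbitrary multihomogeneous systems of $n$ equations on $\mathbf P^{n_1}\times\cdots\times\mathbf P^{n_k}$. He expressed the mean number $E$ of real roots through a random determinant and proved that $E\ge\sqrt{BKK}$, where $BKK$ is the generic number of complex roots. He also bounded $E$ above by a permanent. When all degrees are one that bound is $BKK$ itself, so his two bounds can differ by a factor exponential in $n$.

The best later estimate known to us comes from convex geometry. Kabluchko and Zaporozhets [KZ14] identify mean absolute Gaussian determinants with mixed volumes of ellipsoids, to which an inequality of Barvinok [Bar97] applies. Together with McLennan's result this gives
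$$1\le E/\sqrt{BKK}\le K(n_1,\dots,n_k),$$
where $K$ is the value of the ratio for unmixed systems. For fixed $k$ it has order $(n_1\cdots n_k/n)^{1/4}$. Both ends are attained, so this unbounded gap is inherent in any comparison with $\sqrt{BKK}$. In other directions, Malajovich [Mal22] and Mathis [Mat24] prove scaling laws and product inequalities for sparse systems, and Narayanan [Nar26] studies the algorithmic approximation of mixed volumes of a fixed number of bodies.

This paper replaces $BKK$ by another quantity. If equation $i$ has degree $\delta_{ij}$ in block $j$, then $BKK$ is the constant term of
$$W(t)=\frac{\prod_{i=1}^n(\delta_{i1}t_1+\cdots+\delta_{ik}t_k)}{t_1^{n_1}\cdots t_k^{n_k}}.$$
The infimum of $W$ over positive $t$ is the *capacity*, written $\mathrm{Cap}$. The notion comes from work of Gurvits and Samorodnitsky on permanents and mixed discriminants [GS02, Gur08]. Theorem 1 states that
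$$2^{1-k}\sqrt{\mathrm{Cap}}\le E\le\sqrt{\mathrm{Cap}}.$$
For each $k$ this determines the order of magnitude of the mean for all systems. (When the blocks are small the earlier bounds can still be narrower.)

The lower constant cannot exceed $2^{(1-k)/2}$, and we conjecture that this value is always valid. Theorem 2 proves a stronger statement when $k=2$. Theorem 3 proves the conjectured bound for every $k$ when an explicit coupling parameter is large. For $k\ge3$ without that hypothesis, we prove only the constant $2^{1-k}$.

McLennan's motivation was the number of Nash equilibria of a random game [McL05]. One consequence of our results is that, with five players having equally many strategies, the mean number of totally mixed equilibria tends to $1/4$ as the number of strategies grows.

The upper bound comes from Bézout's theorem for an auxiliary system of linear equations and $k$ quadrics. The lower bound compares the kernels of a real and a complex Gaussian matrix. The integral representation that serves as a tool in this comparison is, for $k=2$, a formula of Gusakova, Spodarev and Zaporozhets [GSZ22]. Theorem 2 uses harmonic measure and the classical conformal mapping properties of logarithms of real-rooted polynomials (see [EY12]). Theorem 3 depends on the sign of a second order term in Laplace's method.

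Section 2 fixes the model, Section 3 states the theorems, and Section 4 draws consequences. Sections 5 and 6 prove Theorem 1, Section 7 proves Theorem 2, and Sections 8 and 9 prove Theorem 3.

## 2. Random Systems and Their Capacities

Let $\mathbf n=(n_1,\dots,n_k)$ be a vector of positive integers with sum $n$, and let $\delta=(\delta_{ij})$ be an $n\times k$ matrix of nonnegative integers. There are $k$ blocks of variables, of sizes $n_j+1$, and $f_i$ is homogeneous of degree $\delta_{ij}$ in block $j$. All coefficients are independent centered Gaussians. The monomial of $f_i$ with exponent vectors $a_1,\dots,a_k$ has coefficient of variance $\prod_j\binom{\delta_{ij}}{a_j}$, a product of multinomial coefficients. Let $E(\mathbf n,\delta)$ be the mean number of roots in $\prod_j\mathbf P^{n_j}(\mathbb R)$.

Put
$$\mu(m)=\frac{2^{m/2}\,\Gamma(\frac{m+1}2)}{\sqrt\pi},\qquad \nu(m)=\mu(m)\Big(\frac em\Big)^{m/2}.$$
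The number $\mu(m)$ is the mean absolute determinant of a standard Gaussian $m\times m$ matrix. By Stirling's formula and the inequality $(\Gamma'/\Gamma)(y+\frac12)>\log y$, the function $\nu$ increases strictly to $\sqrt2$.

**Theorem** ([McL02, Theorem 1])**:** *Let $Z$ be an $n\times n$ matrix with independent centered Gaussian entries, whose columns are grouped in blocks of sizes $n_1,\dots,n_k$. Let the entries in row $i$ and block $j$ have variance $\delta_{ij}$. Then*
$$E(\mathbf n,\delta)=\frac{\mathbf E|\det Z|}{\mu(n_1)\cdots\mu(n_k)}.\tag{1}$$
*Moreover, the mean number of roots in an open set is proportional to its volume.*

We use (1) to define $E(\mathbf n,\delta)$ for real $\delta_{ij}\ge0$. More generally, let $Q_1,\dots,Q_k$ be real positive semidefinite $n\times n$ matrices. Let $Z$ have independent centered Gaussian columns, those in block $j$ having covariance $Q_j$. Define $E(\mathbf n,Q)$ by (1), and set
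$$W(t)=\frac{\det(t_1Q_1+\cdots+t_kQ_k)}{t_1^{n_1}\cdots t_k^{n_k}},\qquad \mathrm{Cap}(\mathbf n,Q)=\inf_{t_1,\dots,t_k>0}W(t).$$
Polynomial systems correspond to $Q_j=\mathrm{diag}(\delta_{1j},\dots,\delta_{nj})$, and we then write $\mathrm{Cap}(\mathbf n,\delta)$. The function $W$ is homogeneous of degree zero, and $\log W(e^u)$ is convex in $u$. When $k=1$ we have $E=\sqrt{\det Q_1}=\sqrt{\mathrm{Cap}}$.

For $J\subset\{1,\dots,k\}$ let $n(J)=\sum_{j\in J}n_j$, and let $R(J)$ be the set of rows of $\delta$ having a positive entry in some column of $J$. Call $(\mathbf n,\delta)$ *irreducible* if no row vanishes and $|R(J)|>n(J)$ for every nonempty proper $J$. Write $\mathrm{osc}(u)=\max_ju_j-\min_ju_j$.

**Lemma 2.1:**

*(a) If $|R(J)|<n(J)$ for some $J$, then $E=\mathrm{Cap}=0$.*

*(b) If $|R(J)|=n(J)$ for a nonempty proper $J$, then each of $E$ and $\mathrm{Cap}$ is the product of its values for two smaller systems. One has rows $R(J)$ and blocks $J$, and the other has the remaining rows and blocks.*

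*(c) If $(\mathbf n,\delta)$ is irreducible, then $W(e^u)\ge c\,e^{\mathrm{osc}(u)}$ for some $c>0$.*

**Proof:** In case (a), $Z$ is singular, and $W\to0$ when the $t_j$ with $j\in J$ are multiplied by a large common factor. In case (b), $Z$ is block triangular. Also $W$ is at least the product of the two smaller functions, and it tends to that product under the same scaling.

In case (c), $\log W(e^u)$ is at least a constant plus
$$\sum_i\max_{j:\delta_{ij}>0}u_j-\sum_jn_ju_j=\int_{\min u}^{\max u}\big(|R(J_s)|-n(J_s)\big)\,ds\ge\mathrm{osc}(u),$$
where $J_s=\{j:u_j>s\}$. ∎

## 3. The Main Inequalities

**Theorem 1:** *For all $\mathbf n$ and $\delta$,*
$$2^{1-k}\sqrt{\mathrm{Cap}(\mathbf n,\delta)}\ \le\ E(\mathbf n,\delta)\ \le\ \sqrt{\mathrm{Cap}(\mathbf n,\delta)}.$$
*If $E(\mathbf n,\delta)>0$, the upper bound is attained exactly when repeated use of Lemma 2.1(b) splits the system into systems with one block. Both inequalities also hold for $E(\mathbf n,Q)$, with arbitrary positive semidefinite $Q_1,\dots,Q_k$.*

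The systems attaining the upper bound are those called simply reducible in [McL02]. They exist for every $\mathbf n$.

**Theorem 2:** *If $k=2$, then for all $\delta$,*
$$E(\mathbf n,\delta)\ \ge\ \frac{\nu(n)}{\nu(n_1)\nu(n_2)}\sqrt{\mathrm{Cap}(\mathbf n,\delta)},$$
*with equality for unmixed systems. The constant exceeds $2^{-1/2}$, and it tends to $2^{-1/2}$ as $n_1,n_2\to\infty$.*

Now let $(\mathbf n,\delta)$ be irreducible, with $k\ge2$. By Lemma 2.1(c), $W$ has a minimizer $t^*$. Define
$$p_{ij}=\frac{\delta_{ij}t_j^*}{\sum_l\delta_{il}t^*_l},\qquad \kappa_{jl}=\sum_ip_{ij}p_{il},\qquad H(v)=\sum_{j<l}\kappa_{jl}(v_j-v_l)^2 .$$
The first order conditions say that $\sum_ip_{ij}=n_j$, and $H$ is the Hessian of $\log W(e^u)$ at the minimum. The graph with edges $\{j,l\}$ for which $\kappa_{jl}>0$ is connected. Otherwise some $R(J)$ and $R(J^c)$ would be disjoint, contrary to irreducibility. Hence $t^*$ is unique up to scale, and the *coupling*
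$$\lambda=\min\{H(v):\mathrm{osc}(v)=1\}$$
is positive.

**Theorem 3:** *For each $k\ge2$ there are constants $\lambda_k$ and $c_k$ such that every irreducible $(\mathbf n,\delta)$ with $\lambda\ge\lambda_k$ satisfies*
$$1+\frac1{20\lambda}\ \le\ \frac{E(\mathbf n,\delta)}{2^{(1-k)/2}\sqrt{\mathrm{Cap}(\mathbf n,\delta)}}\ \le\ 1+\frac{c_k}\lambda .$$

Repeating every row $m$ times, and replacing $\mathbf n$ by $m\mathbf n$, multiplies $\lambda$ by $m$. So no lower constant larger than $2^{(1-k)/2}$ is possible in Theorem 1.

## 4. Some Consequences

The number of blocks may be exchanged for the number of distinct supports.

**Corollary 1:** *If $\delta$ has $r$ distinct rows, with multiplicities $m_1,\dots,m_r$, then*
$$2^{1-r}\sqrt{\mathrm{Cap}(\mathbf n,\delta)}\ \le\ \frac{\prod_j\nu(n_j)}{\prod_a\nu(m_a)}\,E(\mathbf n,\delta)\ \le\ \sqrt{\mathrm{Cap}(\mathbf n,\delta)}.$$

**Proof:** Let $\delta'$ be the $r\times k$ matrix of distinct rows. The transpose of $Z$ belongs to a system $(\mathbf m,\delta^*)$ with $r$ blocks, in which column $j$ of $\delta'$ occurs $n_j$ times as a row. Thus $E(\mathbf n,\delta)\prod\mu(n_j)=E(\mathbf m,\delta^*)\prod\mu(m_a)$.

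Now minimize
$$(s^{T}\delta't)^n\prod_as_a^{-m_a}\prod_jt_j^{-n_j}$$
over positive $s$ and $t$ in the two possible orders, using the weighted arithmetic–geometric mean inequality. This gives $\mathrm{Cap}(\mathbf n,\delta)\prod n_j^{n_j}=\mathrm{Cap}(\mathbf m,\delta^*)\prod m_a^{m_a}$. Apply Theorem 1 to $(\mathbf m,\delta^*)$. ∎

For $r=1$ the two bounds coincide, and we recover Rojas' formula in the form
$$E=\frac{\nu(n)}{\nu(n_1)\cdots\nu(n_k)}\sqrt{\mathrm{Cap}}.\tag{2}$$

Theorem 2 says that unmixed systems minimize $E/\sqrt{\mathrm{Cap}}$ when $k=2$. This fails for general $k$. Take all $n_j=1$, let $\delta_{ii}=\delta_{i,i+1}=1$ with indices modulo $k$, and let the other degrees vanish. Then $\mathrm{Cap}=2^k$, and $E\le2$ because $\det Z$ has only two terms. For $k=6$ the ratio is at most $1/4$, whereas the constant in (2) is $15(\pi/2)^3/216>0.269$.

**Corollary 2:** *Consider a game with $k\ge3$ players, each with $m+1\ge2$ strategies, and independent standard Gaussian payoffs. The mean number of totally mixed Nash equilibria is*
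$$\theta_{k,m}\Big(\frac{k-1}4\Big)^{km/2},\qquad\text{where } 2^{1-k}\le\theta_{k,m}\le1 .$$
*For fixed $k$ we have $\theta_{k,m}=2^{(1-k)/2}+O(1/m)$.*

**Proof:** Express each player's indifference conditions in an orthonormal basis of the vectors with coordinate sum zero. This gives the random system with all $n_j=m$ in which the $m$ equations of player $j$ have degree zero in block $j$ and degree one in the other blocks. The totally mixed equilibria are the positive roots, which account for the fraction $2^{-km}$ of the mean.

The system is irreducible, and $t^*=(1,\dots,1)$ by symmetry. So $\mathrm{Cap}=(k-1)^{km}$ and $\lambda\ge(k-2)m/(k-1)^2$. Apply Theorems 1 and 3. ∎

**Remark:** The last assertion of Theorem 1 applies to sparse systems with arbitrary supports and variances. For independent centered Gaussian equations, the density of real roots at a point of $(\mathbb R\setminus\{0\})^n$ is $(2\pi)^{-n/2}$ times the mean absolute determinant of the gradients of $f_i/\sqrt{\mathrm{Var}f_i}$ [KZ14]. If the equations have $r$ distinct laws, Theorem 1 determines this density within a factor $2^{r-1}$.

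## 5. The Square Root of the Capacity Exceeds the Mean

We use the Kac–Rice formula [AW09, Theorem 6.2 and Proposition 6.5]. Let $F$ be a smooth Gaussian map from an $n$-dimensional Riemannian manifold to $\mathbb R^n$ such that each $F(y)$ has a density $\varphi_y$. Then almost surely all zeros of $F$ are nondegenerate, and their mean number is
$$\int\varphi_y(0)\,\mathbf E\big(|\det DF(y)|\ \big|\ F(y)=0\big)\,dy.$$

Fix a positive vector $t$. We may assume that $\sum t_jQ_j$ is nonsingular, since otherwise $E=\mathrm{Cap}=0$. Let $B_1,\dots,B_k$ be independent matrices, where $B_j$ has $n_j+1$ independent centered Gaussian columns of covariance $Q_j$. On the product of unit spheres $S^{n_1}\times\cdots\times S^{n_k}$ define
$$F(y_1,\dots,y_k)=\sum_j\sqrt{t_j}\,B_jy_j .$$

**Proposition 5.1:** *The mean number of zeros of $F$ is $2^kE(\mathbf n,Q)/\sqrt{W(t)}$.*

**Proof:** The law of $B_j$ is invariant under right multiplication by orthogonal matrices, so the Kac–Rice integrand is constant. We evaluate it where each $y_j$ is the first basis vector.

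There $F(y)$ depends only on the first columns of the $B_j$, and it has covariance $\sum t_jQ_j$. The derivative consists of the remaining columns, multiplied by the numbers $\sqrt{t_j}$. The integrand is therefore $(2\pi)^{-n/2}W(t)^{-1/2}\,\mathbf E|\det Z|$. Finally, $\mathrm{vol}(S^m)=2(2\pi)^{m/2}/\mu(m)$. ∎

**Proof of the upper bound in Theorem 1:** A nondegenerate zero of $F$ is a nonsingular solution, in $n+k$ unknowns, of $n$ linear equations and the $k$ quadratic equations $y_j^Ty_j=1$. By Bézout's theorem there are at most $2^k$ such solutions. Hence $E\le\sqrt{W(t)}$ for every positive $t$.

Suppose now that $(\mathbf n,\delta)$ is irreducible with $k\ge2$, and take $t=t^*$. At least $n_1+1$ rows of $B_1$ have positive variance. So with positive probability the least singular value of $\sqrt{t_1}B_1$ exceeds $\sum_{j\ge2}\sqrt{t_j}\|B_j\|$, and then $F$ has no zero. The upper bound is therefore strict. Since it is an equality for $k=1$, the description of the cases of equality follows from Lemma 2.1. ∎

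## 6. Real and Complex Kernels

Let $k\ge2$ and $d=k-1$. We identify $u\in\mathbb R^d$ with $(u_1,\dots,u_d,0)$ and regard $W$ as a function of $u$ through $t=e^u$.

**Proposition 6.1:** *If all $Q_j$ are positive definite, there are functions $D_{\mathbb R}\ge D_{\mathbb C}\ge0$ on $\mathbb R^d$ such that*
$$E(\mathbf n,Q)=2^{-d}\int W^{-1/2}D_{\mathbb R}\,du,\qquad 1=\int W^{-1}D_{\mathbb C}\,du.\tag{3}$$
*If the $Q_j$ are diagonal, then $D_{\mathbb R}=D_{\mathbb C}$.*

**Proof:** Append to $Z$ an independent Gaussian column $a$ of covariance $Q_k$. Count it as part of block $k$, and write $A=(Z,a)$. We treat two cases together. For $\mathbb F=\mathbb R$ put $\beta=1/2$. For $\mathbb F=\mathbb C$ put $\beta=1$, and replace $A$ by $(A+\mathrm iA')/\sqrt2$, where $A'$ is an independent copy.

For fixed invertible $Z$, substitute $a=-Zx$ in the integral of the density of $a$. The Jacobian is $|\det Z|^{2\beta}$. By Fubini's theorem, for any measurable $g\ge0$,
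$$\mathbf E\,g(Z)=\int_{\mathbb F^n}\varphi_x\,\mathbf E\big(g(Z)|\det Z|^{2\beta}\ \big|\ Zx+a=0\big)\,dx,\tag{4}$$
where $\varphi_x$ is the density of $Zx+a$ at zero. Let $y=(x,1)$, and let $t_j$ be the squared norm of block $j$ of $y$. Then
$$\varphi_x=(\beta/\pi)^{\beta n}\det\Big(\sum_jt_jQ_j\Big)^{-\beta}.$$
Take $g=|\det Z|$ in the real case and $g=1$ in the complex case. In both cases the conditional expectation in (4) is
$$G_{\mathbb F}=\mathbf E\big(|\det Z|^2\ \big|\ Ay=0\big).$$

When $Ay=0$, the vector of signed maximal minors of $A$ is a multiple of $y$, so $|\det Z|^2=\det(AA^*)/|y|^2$. The conditioning depends only on the line through $y$. The law of $A$ is invariant under orthogonal (respectively unitary) transformations within blocks. Therefore $G_{\mathbb F}$ is a function of $t$ alone, homogeneous of degree $-1$.

In each block of $x$ use polar coordinates:
$$\int_{\mathbb F^m}h(|x|^2)\,dx=\frac{\pi^{\beta m}}{\Gamma(\beta m)}\int_0^\infty h(s)s^{\beta m-1}ds .$$
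Then put $t=\tau e^u$, where $\tau=t_k=1+|x_k|^2$. The integral over $\tau$ is
$$\int_1^\infty\tau^{-\beta n_k-1}(\tau-1)^{\beta n_k-1}d\tau=\frac1{\beta n_k}.$$
So (4) becomes
$$\mathbf E\,g(Z)=\frac{\beta^{\beta n-1}}{n_k\prod_j\Gamma(\beta n_j)}\int W^{-\beta}\,G_{\mathbb F}(e^u)\,du .$$
Set $D_{\mathbb F}(u)=G_{\mathbb F}(e^u)/(n_k\prod_j\Gamma(n_j))$. The duplication formula $\mu(m)\Gamma(m/2)=2^{1-m/2}\Gamma(m)$ now gives (3).

To compare the two functions, take $y$ real. The conditioned real matrix $X$ is a linear function of a standard Gaussian vector $\xi$, so $\det X=\sum_{|\alpha|=n}c_\alpha\xi^\alpha$. The conditioned complex matrix is $(X+\mathrm iX')/\sqrt2$, with $X'$ an independent copy. Monomials in standard complex Gaussians are orthogonal, so $G_{\mathbb C}=\sum c_\alpha^2\,\alpha!$.

This sum is also the squared norm of the projection of $\det X$ on the span of the Hermite polynomials of total degree $n$. Hence $G_{\mathbb R}\ge G_{\mathbb C}$. In the diagonal case the rows of $X$ may be taken to depend on disjoint sets of variables. Then $\det X$ is multilinear and equals its projection. ∎

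**Proof of the lower bound in Theorem 1:** For positive definite $Q_j$, (3) gives
$$E\ge2^{-d}\int W^{1/2}\cdot W^{-1}D_{\mathbb C}\,du\ge2^{-d}\sqrt{\mathrm{Cap}}.$$
In general, replace $Q_j$ by $Q_j+sI$ and let $s\downarrow0$. The replacement does not decrease the capacity, and $E$ is continuous. ∎

The remaining theorems require the common value $D$ of the two functions in the diagonal case. Put
$$p_{ij}(u)=\frac{\delta_{ij}e^{u_j}}{\sum_l\delta_{il}e^{u_l}}.$$
An *assignment* is a map $\sigma$ from rows to blocks that takes the value $j$ exactly $n_j$ times. Write $\delta_\sigma=\prod_i\delta_{i\sigma(i)}$. For a tuple of rows $I=(i_1,\dots,i_d)$ let
$$\Delta_I(u)=\det\big(\mathbf 1_{j=l}-p_{i_jl}(u)\big)_{j,l\le d}=\sum_\tau\prod_{j\le d}p_{i_j\tau(j)}(u).\tag{5}$$
The second equality is the matrix-tree theorem [Cha82]. The sum is over spanning trees of $\{1,\dots,k\}$ directed towards $k$, and $\tau(j)$ is the successor of $j$.

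**Lemma 6.2:** *For irreducible $(\mathbf n,\delta)$, both formulas in (3) hold with*
$$D(u)=\sum_\sigma\delta_\sigma\sum_{I:\ \sigma(i_j)=j\text{ for all }j\le d}\Delta_I(u).$$

**Proof:** First let all $\delta_{ij}$ be positive. For a matrix with independent centered rows of covariances $C_i$, expanding the determinant shows that $\mathbf E\det^2$ is the coefficient of $z_1\cdots z_n$ in $\det\sum z_iC_i$.

Let block $j\le d$ of $x$ be $e^{u_j/2}$ times the first basis vector, and let $x_k=0$. The conditioning affects only the first entry of each of the blocks $1,\dots,d$ of $Z$. In row $i$, the conditional covariance matrix of these entries, after conjugation by $\mathrm{diag}(e^{u_j/2})$, has entries $\delta_{ij}(\mathbf 1_{j=l}-p_{il}(u))$. With $\Lambda_j=\sum_iz_i\delta_{ij}$ we obtain
$$\det\sum_iz_iC_i=\Lambda_k^{n_k}\prod_{j\le d}\Lambda_j^{n_j-1}\cdot\sum_I\Delta_I(u)\prod_{j\le d}z_{i_j}\delta_{i_jj}.$$
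The coefficient of $z_1\cdots z_n$ is $n_k\prod_j\Gamma(n_j)$ times the asserted sum.

For general irreducible $\delta$, add $s>0$ to every entry and let $s\downarrow0$. The functions $D$ remain uniformly bounded, and Lemma 2.1(c) permits dominated convergence. ∎

## 7. Two Blocks

In this section we prove Theorem 2. By continuity we may assume that $\delta$ is positive. Rescaling a row multiplies both sides by the same factor, so we take the rows to be $(1,r_i)$. Put
$$V(z)=\frac{\prod_i(z+r_i)}{z^{n_1}\,\mathrm{Cap}},$$
and let $V_+$ be the sum of the terms of nonnegative degree in this Laurent polynomial. On $(0,\infty)$, $V$ decreases from infinity to its minimum $1$, at a point $t_*$, and then increases to infinity.

Let $T$ be a positive random variable whose logarithm has density $D/W$. By (3),
$$E/\sqrt{\mathrm{Cap}}=\tfrac12\,\mathbf E\sqrt{V(T)}.\tag{6}$$
We shall show that $V(T)$ is stochastically smallest when all $r_i=1$.

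Let $N$ be a sum of independent Bernoulli variables with means $p_i=t/(t+r_i)$, where $t=e^u$, and let $N_i$ omit the $i$th summand. Lemma 6.2 gives
$$D/W=\sum_ip_i(1-p_i)\,\mathbf P(N_i=n_1-1)=\frac d{du}\mathbf P(N\ge n_1).$$
Hence
$$\mathbf P(T\le t)=V_+(t)/V(t).\tag{7}$$

On the upper half plane $\mathbb H$ define, with principal logarithms,
$$g(z)=\sum_i\log(z+r_i)-n_1\log z-\log\mathrm{Cap}.$$

**Lemma 7.1:** *The set $\gamma=\{z\in\mathbb H:\mathrm{Im}\,g(z)=0\}$ is a rectifiable arc from $t_*$ to a negative real number, meeting each ray from the origin in $\mathbb H$ once. Along it $V$ decreases strictly from $1$ to some $y_0\ge0$. Moreover $g$ maps $\mathbb H$ into*
$$\Omega=\{\zeta:-n_1\pi<\mathrm{Im}\,\zeta<n_2\pi\}\setminus[0,\infty).$$

**Proof:** Write $z=e^{s+\mathrm i\theta}$. The function $m(z)=zg'(z)=\sum_iz/(z+r_i)-n_1$ has positive imaginary part. So for fixed $\theta\in(0,\pi)$, $\mathrm{Im}\,g$ increases strictly with $s$, from $-n_1\theta$ to $n_2\theta$. It vanishes at a unique $s(\theta)$, which is analytic in $\theta$.

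Let $\alpha=n_1/n$. The equation $\arg(z+r)=\alpha\theta$ is equivalent to $|z|=r\sin(\alpha\theta)/\sin((1-\alpha)\theta)$. Comparison with the least and the greatest $r_i$ shows that $s(\theta)$ is bounded. Also $\gamma$ is a connected component of the semialgebraic set $\{z\in\mathbb H:V(z)>0\}$. It therefore has finite length and a limit at each end. Dividing $\mathrm{Im}\,g=0$ by $\theta$ and letting $\theta\to0$ shows that $m$ vanishes at the initial point, so that point is $t_*$.

Along $\gamma$ the derivative $dg/d\theta=m\,(s'+\mathrm i)$ is real. Thus $1=(dg/d\theta)\,\mathrm{Im}(1/m)$, which forces $dg/d\theta<0$. In particular $g<0$ on $\gamma$, and the last assertion follows. ∎

For $y_0<y<1$ let $\gamma_y$ be the point of $\gamma$ where $V=y$. Fix $x>1$, and let $t_-<t_*<t_+$ be the positive solutions of $V=x$. The harmonic measure of $(t_-,t_+)$ in $\mathbb H$ is
$$h(z)=\frac1\pi\arg\frac{z-t_+}{z-t_-}.$$

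**Lemma 7.2:** $\displaystyle\quad x\,\mathbf P\big(V(T)>x\big)=1-\int_{y_0}^1h(\gamma_y)\,dy.$

**Proof:** The arc $\gamma$ and its reflection form a closed curve that surrounds $0$ and $t_-$ but not $t_+$. By the residue theorem and (7),
$$\frac1{2\pi\mathrm i}\oint V(z)\Big(\frac1{z-t_+}-\frac1{z-t_-}\Big)dz=V_+(t_+)-x-V_+(t_-)=-x\,\mathbf P\big(V(T)>x\big).$$
Since $V$ is real on $\gamma$, the left side equals $\int_\gamma V\,dh$. Integrate by parts, noting that $Vh$ is $1$ at the initial point and $0$ at the final point. ∎

**Proof of Theorem 2:** Mark with a tilde the objects belonging to the case in which all $r_i=1$. Then
$$\tilde g'(z)=\frac{n_2z-n_1}{z(z+1)},$$
so $\tilde g$ is the Schwarz–Christoffel map of $\mathbb H$ onto the slit strip $\Omega$. It sends $(-\infty,-1)$ and $(-1,0)$ to the two edges of the strip, and $(0,\infty)$ to the two sides of the slit.

By Lemma 7.1, $\phi=\tilde g^{-1}\circ g$ maps $\mathbb H$ holomorphically into itself. It satisfies $\phi(\gamma_y)=\tilde\gamma_y$, and in particular $\tilde y_0\le y_0$.

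If $z$ tends to a point of $(t_-,t_+)$, then $g(z)$ tends to a point of $[0,\log x)$. All limit points of $\phi(z)$ then lie in $(\tilde t_-,\tilde t_+)$. So the bounded positive harmonic function $\tilde h\circ\phi$ has boundary value $1$ on $(t_-,t_+)$. The maximum principle gives $\tilde h\circ\phi\ge h$, and hence $\tilde h(\tilde\gamma_y)\ge h(\gamma_y)$.

Lemma 7.2 now yields
$$\mathbf P\big(V(T)>x\big)\ge\mathbf P\big(\tilde V(\tilde T)>x\big)\qquad\text{for all }x>1 .$$
By (6), $E/\sqrt{\mathrm{Cap}}$ is at least its value for an unmixed system, which is given by (2). The assertions about the constant hold because $\nu$ increases strictly to $\sqrt2$. ∎

## 8. An Expansion About the Minimizer

This section and the next prove Theorem 3. Put $\varepsilon=\lambda^{-1/2}$. Constants depend only on $k$, and all estimates as $\varepsilon\to0$ are uniform in $(\mathbf n,\delta)$. Rescaling the columns of $\delta$ changes neither $E/\sqrt{\mathrm{Cap}}$ nor the $p_{ij}$. We may therefore assume $t^*=(1,\dots,1)$, so that $p_{ij}(0)=p_{ij}$.

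Give the space $\{v\in\mathbb R^k:v_k=0\}$ the Euclidean norm $|v|=\sqrt{H(v)}$, and define vectors $x_j$ by $\langle v,x_j\rangle=v_j$. Then $x_1,\dots,x_d$ is a basis, $x_k=0$, and
$$\max_{j,l}|x_j-x_l|=\varepsilon.\tag{8}$$
Let $X_1,\dots,X_n$ be independent, with $X_i=x_j$ with probability $p_{ij}$. Put
$$q_i=\mathbf EX_i,\qquad\xi_i=X_i-q_i,\qquad H_i=\mathbf E\,\xi_i\xi_i^T,\qquad\psi_i(v)=\log\mathbf E\,e^{\langle v,\xi_i\rangle}.$$
Then $|q_i|,|\xi_i|\le\varepsilon$, and $\sum_iH_i$ is the identity. Since $\sum_iq_i=\sum_jn_jx_j$, the function $w=\log(W/\mathrm{Cap})$ equals $\sum_i\psi_i$. With $\rho=D/D(0)$, Lemma 6.2 gives
$$\frac E{\sqrt{\mathrm{Cap}}}=2^{-d}\,\frac{\int e^{-w/2}\rho\,dv}{\int e^{-w}\rho\,dv}.\tag{9}$$

Note that $\delta_\sigma=\mathrm{Cap}\cdot\prod_ip_{i\sigma(i)}$. By (5), $\rho$ is therefore a convex combination of the functions
$$\rho_{I,\tau}(v)=\prod_{j\le d}\exp\big(\langle v,x_{\tau(j)}-q_{i_j}\rangle-\psi_{i_j}(v)\big),$$
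with weights proportional to $\pi_I\,m_{I,\tau}$. Here
$$m_{I,\tau}=\prod_{j\le d}p_{i_jj}\,p_{i_j\tau(j)},\qquad \pi_I=\mathbf P\Big(\sum_{i\notin I}X_i=\sum_{j\le d}(n_j-1)x_j\Big),$$
except that $\pi_I=0$ if $I$ has a repeated entry.

**Lemma 8.1:** *Let $\bar\rho(v)=\det\big(\mathrm{Id}-\sum_iq_i\nabla\psi_i(v)^T\big)$. For $r=1,2$, the derivatives of order $r$ of $\rho$ and $\bar\rho$ at zero are $O(\varepsilon^r)$, and they differ by $o(\varepsilon^r)$.*

**Proof:** Let $L(v)$ be the $d\times d$ matrix with entries $\sum_ip_{ij}(\mathbf 1_{j=l}-p_{il}(v))$. It represents the bilinear form
$$(a,b)\mapsto\langle a,b\rangle-\sum_i\langle a,q_i\rangle\langle b,\nabla\psi_i(v)\rangle,$$
so $\bar\rho=\det L/\det L(0)$. By (5), $\bar\rho$ is the convex combination of the $\rho_{I,\tau}$ with weights $m_{I,\tau}/\det L(0)$. Each $\rho_{I,\tau}$ has derivatives of order $r$ at zero of size $O(\varepsilon^r)$. It suffices to show that the two systems of weights are at total variation distance $o(1)$.

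First consider the tuples with $i_j=i_{j'}$ for given $j\ne j'$. Bound the $j$th factor of $m_{I,\tau}$ by $1$ and sum over the other indices. The total is at most $k$ times the sum, over spanning forests with roots $j$ and $k$, of the products of the edge weights $\kappa$. By the matrix-tree theorem that sum is the $(j,j)$ cofactor of $L(0)$, which equals $|x_j|^2\det L(0)$. So tuples with repetitions have total weight $O(\varepsilon^2)$ in $\bar\rho$.

It remains to show that the $\pi_I$ for tuples without repetitions agree up to a factor $1+o(1)$. By Fourier inversion, $\pi_I$ is a constant independent of $I$ times
$$\int\exp\Big(\mathrm i\Big\langle\theta,\sum_{j\le d}(x_j-q_{i_j})\Big\rangle\Big)\prod_{i\notin I}\mathbf E\,e^{\mathrm i\langle\theta,\xi_i\rangle}\,d\theta,\tag{10}$$
where $(\theta_1,\dots,\theta_d)$ ranges over a fundamental domain of $2\pi\mathbb Z^d$. Choose a spanning tree of maximal total weight $\kappa$. Take the domain defined by $|\theta_j-\theta_l|\le\pi$ for the edges of this tree. By (8) it contains the ball of radius $\pi/\varepsilon$.

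The modulus of the integrand is at most
$$\exp\Big(d-\sum_{j<l}\kappa_{jl}\big(1-\cos(\theta_j-\theta_l)\big)\Big).$$
Each $\kappa_{jl}$ is at most every weight on the tree path from $j$ to $l$. Hence the tree edges contribute at least a fixed fraction of $H(\theta)$, and the modulus is at most $Ce^{-c|\theta|^2}$ on the domain. In orthonormal coordinates the integrand tends to $e^{-|\theta|^2/2}$ locally uniformly, because $|\xi_i|\le\varepsilon$ and $\sum H_i=\mathrm{Id}$. So (10) tends to $(2\pi)^{d/2}$, uniformly in $I$. ∎

Let $\ell=\log\bar\rho$. Subscripts $a,b,c$ refer to orthonormal coordinates, and repeated subscripts are summed. On $w$ and $\ell$ they denote derivatives at zero. Define
$$\Theta=-\tfrac18w_{aabb}+\tfrac1{12}w_{abc}w_{abc}+\tfrac12\ell_{aa}+\tfrac12\sum_a\big(\ell_a-\tfrac12w_{abb}\big)^2.\tag{11}$$

**Proposition 8.2:** *We have $\Theta=O(\varepsilon^2)$ and*
$$E/\sqrt{\mathrm{Cap}}=2^{-d/2}\big(1+\Theta+o(\varepsilon^2)\big).$$

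**Proof:** For $\beta\in\{\frac12,1\}$ and $|s|\le1$ let
$$\Phi_\beta(s)=\int e^{-\beta f_v(s)}\rho(sv)\,dv,\qquad f_v(s)=\frac{w(sv)}{s^2}=\int_0^1(1-r)\,\chi_v(rs)\,dr,$$
where $\chi_v(s)=\frac{d^2}{ds^2}w(sv)$.

Put $\omega=\mathrm{osc}(v)\le\varepsilon|v|$. The number $\chi_v(s)$ is a sum of variances of variables confined to intervals of length $\omega$, and its derivatives are the corresponding sums of higher cumulants. Therefore $|\chi_v'|\le\omega\chi_v$, and $|\chi_v^{(m)}|\le C\omega^m\chi_v$ for $m\le3$. Since $\chi_v(0)=|v|^2$, it follows that
$$f_v(s)\ge|v|^2\int_0^1(1-r)e^{-r\omega}dr\ge\frac{|v|^2}{2+\omega},\qquad|f_v^{(m)}(s)|\le C\omega^me^\omega|v|^2 .$$
The formula for $\rho_{I,\tau}$ likewise gives $|\frac{d^m}{ds^m}\rho(sv)|\le C\omega^me^{d\omega}$.

The third derivative of the integrand of $\Phi_\beta$ is thus at most
$$C\varepsilon^3|v|^3(1+|v|^6)\exp\Big((d+3)\omega-\frac{|v|^2}{4+2\omega}\Big).$$
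When $\varepsilon\le1/(4d+12)$ the exponent is at most $4-3|v|/4$. Hence $\Phi_\beta'''=O(\varepsilon^3)$. As $\Phi_\beta$ is even,
$$\Phi_\beta(1)=\Phi_\beta(0)+\tfrac12\Phi_\beta''(0)+O(\varepsilon^3).$$

By Lemma 8.1 we may replace $\rho$ by $\bar\rho$ in $\Phi_\beta''(0)$, at a cost of $o(\varepsilon^2)$. Substituting $v=g/\sqrt\beta$, with $g$ standard Gaussian, we find that $\Phi_\beta(1)(\beta/2\pi)^{d/2}$ equals
$$1+\frac1\beta\,\mathbf E\Big[-\tfrac1{24}w^{(4)}(g)+\tfrac12\ell^{(2)}(g)+\tfrac12\big(\ell^{(1)}(g)-\tfrac16w^{(3)}(g)\big)^2\Big]+o(\varepsilon^2).$$
Here $w^{(m)}(g)$ and $\ell^{(m)}(g)$ are the $m$th derivatives at zero in the direction $g$. The expectation is $O(\varepsilon^2)$ by the bounds above, and it equals $\Theta$ by Wick's formula. Now (9) gives
$$E/\sqrt{\mathrm{Cap}}=2^{-d/2}\,\frac{1+2\Theta+o(\varepsilon^2)}{1+\Theta+o(\varepsilon^2)},$$
which is the assertion. ∎

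## 9. The Sign of the Correction

Theorem 3 follows from Proposition 8.2 and the next result.

**Proposition 9.1:** $\Theta\ge\varepsilon^2/16$.

**Proof:** Let $z$ be the center of the sphere through $x_1,\dots,x_k$. Its radius is $|z|$, and $|z|\ge\varepsilon/2$ by (8). Put $r_i=q_i-z$. Since $|\xi_i+r_i|$ is constant,
$$|\xi_i|^2=\mathrm{tr}\,H_i-2\langle\xi_i,r_i\rangle.\tag{12}$$
Introduce the sums
$$h=\sum_i\mathrm{tr}(H_i^2),\qquad\alpha=\sum_i(\mathrm{tr}\,H_i)^2-h,\qquad\eta=\sum_ir_i^TH_ir_i,\qquad\zeta=\sum_ir_i^TH_iz .$$
Both $\alpha$ and $\eta$ are nonnegative. From (12),
$$\sum_i\mathbf E|\xi_i|^4=\alpha+h+4\eta,\qquad\sum_i\mathbf E\,|\xi_i|^2\langle\xi_i,q_i\rangle=-2\eta-2\zeta,$$
and directly $\sum_iq_i^TH_iq_i=\eta+2\zeta+|z|^2$.

The derivatives of $w$ are sums of cumulants, so
$$w_{abc}=\sum_i\mathbf E\,\xi_{ia}\xi_{ib}\xi_{ic},\qquad w_{abb}=-2\sum_i(H_ir_i)_a,\qquad w_{aabb}=4\eta-2h .$$
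Define
$$T_{abc}=\sum_iq_{ia}(H_i)_{bc},\qquad A=w_{abc}w_{abc},\qquad B=w_{abc}T_{abc},\qquad M=T_{abc}T_{bac}.$$
We have $\nabla\psi_i(v)=H_iv+\frac12\mathbf E\langle v,\xi_i\rangle^2\xi_i+\cdots$. Expanding the logarithm of the determinant $\bar\rho$ gives
$$\ell_a=-\sum_i(H_iq_i)_a,\qquad\ell_{aa}=2\eta+2\zeta-M .$$
In particular $\ell_a-\frac12w_{abb}=-z_a$, and (11) becomes
$$\Theta=\tfrac14h+\tfrac12\eta+\zeta+\tfrac12|z|^2+\tfrac1{12}A-\tfrac12M.\tag{13}$$

To eliminate $M$, note that a function $F$ on $\{x_1,\dots,x_k\}$ that vanishes at $x_k=0$ is the restriction of a linear function. Because $\sum H_i=\mathrm{Id}$, the gradient of that linear function is $\sum_i\mathbf E\,F(X_i)\xi_i$. Apply this to the product of coordinates $a$ and $b$. The tensor
$$U_{abc}=\sum_i\mathbf E\,X_{ia}X_{ib}\xi_{ic}=w_{abc}+T_{abc}+T_{bac}$$
then satisfies $U_{abc}X_{ic}=X_{ia}X_{ib}$ for each $i$. Taking means, and then subtracting them, we get
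$$U_{abc}q_{ic}=(H_i)_{ab}+q_{ia}q_{ib},\qquad U_{abc}\xi_{ic}=X_{ia}X_{ib}-(H_i)_{ab}-q_{ia}q_{ib}.$$
Contract the first identity with $(H_i)_{ab}$ and the second with $\xi_{ia}\xi_{ib}$. Taking expectations and summing over $i$ yields
$$B+2M=U_{abc}T_{cab}=h+\eta+2\zeta+|z|^2,$$
$$A+2B=U_{abc}w_{abc}=\sum_i\mathbf E\big(|\xi_i|^4+2|\xi_i|^2\langle\xi_i,q_i\rangle\big)-h=\alpha-4\zeta .$$
Thus $A-4M=\alpha-2h-2\eta-8\zeta-2|z|^2$. Substitution in (13) gives
$$\Theta=\tfrac18\alpha+\tfrac14\eta+\tfrac14|z|^2-\tfrac1{24}A .$$

Finally, the $d$ families $(\xi_{ic})_i$ are orthonormal for the inner product $\sum_i\mathbf E(Y_iY_i')$. The number $w_{abc}$ is the inner product of the $c$th family with $(\xi_{ia}\xi_{ib}-(H_i)_{ab})_i$. Bessel's inequality, summed over $a$ and $b$, gives
$$A\le\sum_i\mathbf E|\xi_i|^4-h=\alpha+4\eta .$$
Therefore
$$\Theta\ge\tfrac1{12}(\alpha+\eta)+\tfrac14|z|^2\ge\tfrac1{16}\varepsilon^2 .\qquad∎$$

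## References

[AW09] J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields*, Wiley, Hoboken (2009).

[Bar97] A. Barvinok, Computing mixed discriminants, mixed volumes, and permanents, *Discrete and Computational Geometry* **18** (1997), 205–237.

[Cha82] S. Chaiken, A combinatorial proof of the all minors matrix tree theorem, *SIAM Journal on Algebraic and Discrete Methods* **3** (1982), 319–329.

[EY12] A. Eremenko and P. Yuditskii, Comb functions, *Contemporary Mathematics* **578** (2012), 99–118.

[Gur08] L. Gurvits, Van der Waerden/Schrijver–Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all, *Electronic Journal of Combinatorics* **15** (2008), R66.

[GS02] L. Gurvits and A. Samorodnitsky, A deterministic algorithm for approximating the mixed discriminant and mixed volume, and a combinatorial corollary, *Discrete and Computational Geometry* **27** (2002), 531–550.

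[GSZ22] A. Gusakova, E. Spodarev and D. Zaporozhets, Intrinsic volumes of ellipsoids, arXiv:2206.14002.

[KZ14] Z. Kabluchko and D. Zaporozhets, Random determinants, mixed volumes of ellipsoids, and zeros of Gaussian random fields, *Journal of Mathematical Sciences* **199** (2014), 168–173; arXiv:1206.0371.

[Kos93] E. Kostlan, On the distribution of roots of random polynomials, in *From Topology to Computation: Proceedings of the Smalefest*, Springer, New York (1993).

[Mal22] G. Malajovich, On the expected number of real roots of polynomials and exponential sums, arXiv:2204.06081.

[Mat24] L. Mathis, Real Gaussian exponential sums via a real moment map, arXiv:2411.11345.

[McL02] A. McLennan, The expected number of real roots of a multihomogeneous system of polynomial equations, *American Journal of Mathematics* **124** (2002), 49–73. Theorem numbers refer to arXiv:math/9904120.

[McL05] A. McLennan, The expected number of Nash equilibria of a normal form game, *Econometrica* **73** (2005), 141–174.

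[Nar26] H. Narayanan, Approximation algorithm for mixed volumes of a constant number of convex bodies, arXiv:2610.08248.

[Roj96] J. M. Rojas, On the average number of real roots of certain random sparse polynomial systems, in *The Mathematics of Numerical Analysis*, Lectures in Applied Mathematics **32**, American Mathematical Society (1996).

[SS93] M. Shub and S. Smale, Complexity of Bezout's theorem II: volumes and probabilities, in *Computational Algebraic Geometry*, Progress in Mathematics **109**, Birkhäuser, Boston (1993), 267–285.
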